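# Power-saving and two-term energy asymptotics for the Ginzburg–Landau functional with a vanishing magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer and Kachmar computed the Ginzburg–Landau ground state energy for an applied field vanishing on a curve, with an error $o(\kappa^3/H)$. We prove a quantitative remainder in their whole range $\kappa\ll H\lesssim\kappa^2$. We also prove their conjecture that the effective energy is one-dimensional, on an interval much larger than the conjectured one. In the corresponding range of fields we find the second term of the energy, reducing the error from $o(\kappa)$ to $o(1)$. If the zero set avoids the boundary, the error is $O(\kappa^{-1}\log\kappa)$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. Let $B_0$ be smooth near $\overline\Omega$, with $|B_0|+|\nabla B_0|>0$. Assume that $\Gamma=\{B_0=0\}\cap\overline\Omega$ is nonempty and meets $\partial\Omega$ in a finite set. Put $W(u)=-|u|^2+\frac12|u|^4$ and
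$$
\mathrm E_{\rm gs}=\inf_{(\psi,\mathbf A)\in H^1\times H^1}\int_\Omega|(\nabla-i\kappa H\mathbf A)\psi|^2+\kappa^2W(\psi)+(\kappa H)^2|\operatorname{curl}\mathbf A-B_0|^2 .
$$

On the $(x,y)$-plane, let
$$
D=(D_1,D_2)=(\partial_x+iy^2/2,\ \partial_y),\qquad \mathfrak e_b(u)=|Du|^2+bW(u).
$$
Let $e(b,R)$ be the infimum of $\int\mathfrak e_b(u)$ on $(0,R)\times\mathbb R$ with Dirichlet conditions, and let $e(b)=\lim_{R\to\infty}e(b,R)/R$. The function $E(L)$ of [HK1] is $e(L^{-2/3})$. With $dl$ denoting arc length, set
$$
\mathcal M=\kappa\int_\Gamma L^{1/3}e(L^{-2/3})\,dl,\qquad L=\frac H{\kappa^2}|\nabla B_0| .
$$
Let $\lambda(\alpha)$ be the lowest eigenvalue of $-\partial_y^2+(y^2/2+\alpha)^2$ on $\mathbb R$, and $\lambda_0=\min\lambda\approx0.57$. Finally, define
$$
e^{\rm 1D}(b)=\inf_{\alpha,f}\int_{\mathbb R}f'^2+(y^2/2+\alpha)^2f^2+bW(f)\,dy .
$$

### Previous results

The main theorem of Helffer and Kachmar [HK1], completed in [HK2, Theorem 1.4], is
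$$
\mathrm E_{\rm gs}=\mathcal M+o(\kappa^3/H)\qquad(\kappa\ll H\lesssim\kappa^2).\tag{1.1}
$$
To my knowledge, this is the best known remainder.

Conjecture 3.9 of [HK1] states that $e(b)=e^{\rm 1D}(b)$ for $\lambda_0<b<\lambda(0)$, where $\lambda(0)\le(3/4)^{4/3}<0.69$. Kachmar and Nasrallah [KN] carried out the one-dimensional reduction perturbatively, for $b$ in an unspecified neighbourhood of $\lambda_0$. Their Remark 4.3 notes that the non-perturbative method of Correggi and Rougerie [CR] does not carry over directly.

### New results

Prolong $\Gamma$ slightly to a finite disjoint union $\tilde\Gamma\subset\{B_0=0,\ \nabla B_0\ne0\}$ of closed curves and of arcs whose endpoints lie outside $\overline\Omega$. Let $\omega(r)$ be the length of the part of $\tilde\Gamma$ within distance $r$ of $\partial\Omega$. Then $\omega(r)\to0$ as $r\to0$. If $\Gamma$ is transversal to $\partial\Omega$, then $\omega(r)=O(r)$.

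**Theorem 1.** For every $\Lambda>0$ there is $C$ such that, for $\kappa\ge C$ and $C\kappa\le H\le\Lambda\kappa^2$,
$$
|\mathrm E_{\rm gs}-\mathcal M|\le C\frac{\kappa^3}H\big(r+\omega(Cr)\big),\qquad r=\kappa^{-2/3}+\frac\kappa H .
$$

In the transversal case with $H\asymp\kappa^2$, the remainder is therefore $O(\kappa^{1/3})$.

**Theorem 2.** Let $b_*=(27/4)^{1/3}\approx1.89$. Then $e(b)=e^{\rm 1D}(b)$ for $0<b\le b_*$. For $\lambda_0<b\le b_*$, the minimizing pair $(\alpha_b,f_b)$ with $f_b>0$ is unique. In particular, Conjecture 3.9 of [HK1] is true.

Put $U_b=f_b(y)e^{i\alpha_bx}$, with $f_b=0$ for $b\le\lambda_0$. For $0<\theta<\pi$, let $\Pi_\theta=\{x>y\cot\theta\}$ and define the *contact energy*
$$
\mathcal C(b,\theta)=\inf_{\phi\in C_c^\infty(\mathbb R^2)}\int_{\Pi_\theta}\big(\mathfrak e_b(U_b+\phi)-\mathfrak e_b(U_b)\big)\le0 .
$$
The reflection $y\mapsto-y$ gives $\mathcal C(b,\theta)=\mathcal C(b,\pi-\theta)$.

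**Theorem 3.** Assume that $\Gamma$ is transversal to $\partial\Omega$, with angle $\theta_p$ at $p\in\Gamma\cap\partial\Omega$. Let $\kappa\to\infty$ and $H/\kappa^2\to\sigma<\infty$, where $\sigma\min_\Gamma|\nabla B_0|>2/\sqrt{27}$. Put $b_p=(\sigma|\nabla B_0(p)|)^{-2/3}$. Then
$$
\mathrm E_{\rm gs}=\kappa\int_\Gamma L^{1/3}e^{\rm 1D}(L^{-2/3})\,dl+\sum_{p\in\Gamma\cap\partial\Omega}\mathcal C(b_p,\theta_p)+o(1).
$$
Each $\mathcal C(b_p,\theta_p)$ is finite, and it is strictly negative if $b_p>\lambda_0$. If $\Gamma\cap\partial\Omega=\emptyset$, the remainder is $O(\kappa^{-1}\log\kappa)$.

Some restriction on $b$ is necessary in Theorem 2. For large $b$, dropping $f'^2$ gives $e^{\rm 1D}(b)\ge-Cb^{5/4}$, whereas $e(b)\le-cb^2$ by [HK1, Theorem 3.12]. I do not claim that $b_*$ or the exponents in Theorem 1 are optimal.

The splitting (2.6) below follows Almog and Helffer [AH]. The inequality $|k|<1$ in Lemma 2.1 is the analogue of the positivity of the cost function in [CR], but we prove it by a different argument. The contact energy is analogous to the corner energy of Correggi and Giacomelli [CG].

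### Known facts used in the proofs

**(F1)** [HK1, Theorems 3.3 and 3.8]. The infimum $e(b,R)$ is attained by a function with $|u|\le1$. The limit $e(b)$ exists, and $e(b,R)\ge Re(b)$.

**(F2)** [HK1, Theorems 3.1 and 3.2], [KN, Theorem 4.2]. We have $\lambda(\alpha)\to\infty$ as $|\alpha|\to\infty$. For $b>\lambda_0$, the infimum $e^{\rm 1D}(b)$ is attained at a pair $(\alpha,f)$ with $f$ Schwartz and $0<f\le1$. For this $\alpha$ the positive minimizer is unique, hence even. With $a=y^2/2+\alpha$,
$$
-f''+a^2f=b(1-f^2)f,\qquad\int af^2=0,\qquad e^{\rm 1D}(b)=-\frac b2\int f^4 .
$$

**(F3)** [HK1, §4], [FH]. Let $\mathbf F$ be smooth with $\operatorname{curl}\mathbf F=B_0$. There is a minimizer $(\psi,\mathbf A)$, in a gauge where $\mathbf a=\kappa H(\mathbf A-\mathbf F)$ satisfies
$$
|\psi|\le1,\qquad\|\mathbf a\|_{H^1}\le C\|\operatorname{curl}\mathbf a\|_2,\qquad\|\mathbf a\|_{H^2}\le C\kappa .
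$$

**(F4)** [FH]. The lowest Neumann eigenvalue on $\Omega$ for a constant field $B$ is asymptotic to $\Theta_0|B|$, with $\Theta_0>0$. In particular, it is at least $c|B|-C$.

Throughout, $c$ and $C$ are positive constants independent of $\kappa$ and $H$, and $\langle y\rangle=1+|y|$.

## 2. The one-dimensional problem

For $\lambda_0<b\le b_*$, take any minimizing pair and set $\varphi=f/\|f\|_2$. For $b=\lambda_0$, take $f=0$, let $\alpha$ minimize $\lambda$, and let $\varphi>0$ be the normalized ground state. Define
$$
\rho=bf^2=\nu\varphi^2,\qquad V=b-\rho,\qquad w=\frac{\varphi'}\varphi,\qquad k(y)=-\frac2{\varphi(y)^2}\int_y^\infty a\varphi^2 .
$$
In both cases $\int a\varphi^2=0$, so $\alpha<0$ and $k$ is odd. Since $\lambda(\alpha)\le b$, we have $|\alpha|\le C$. Moreover,
$$
0\le V\le b,\qquad w'+w^2=a^2-V,\qquad k'+2wk=2a.\tag{2.1}
$$

**Lemma 2.1.** Uniformly for $b\in[\lambda_0,b_*]$ and $y\ge0$,
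$$
w=-y^2/2+O(1),\qquad 1-|k|\ge c\langle y\rangle^{-4}.
$$

*Proof.* Put $q=w+a$ and $z=y-V$. From (2.1), $\rho'=2w\rho$ and $\rho=b-y+z$, we obtain
$$
\begin{aligned}
q'&=(a-w)q+z,\\
z'&=2\rho q-y^2z+\big[1-(b-y)y^2-2\alpha\rho\big].
\end{aligned}
$$
For $y\ge0$ the bracket is at least $1-4b^3/27\ge0$. The off-diagonal coefficients $1$ and $2\rho$ of this linear system are also nonnegative. Hence the quadrant $\{q\ge0,\ z\ge0\}$ is forward invariant.

Integrating $(q\varphi)'-aq\varphi=z\varphi$ from infinity gives
$$
-q(y)=\int_y^\infty z(\tau)\exp\Big(\int_y^\tau(w-a)\Big)d\tau.\tag{2.2}
$$
We have $q(0)=\alpha<0$. Suppose that $q$ has a first positive zero $y_1$. Then $z(y_1)=q'(y_1)\ge0$, so $z\ge0$ on $[y_1,\infty)$ by invariance. Since $z>0$ for large $y$, (2.2) gives $q(y_1)<0$, a contradiction. Thus $q<0$ on $[0,\infty)$.

It follows that $w-a\le C-y^2$. Since $z(\tau)\le\tau$, (2.2) gives $|q|\le C$. This is the first assertion.

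For $y\ge3$ we have $z\ge1$ and $w-a\ge-Cy^2$, so (2.2) also gives $-q\ge cy^{-2}$ there. On $[0,\infty)$ the function $a$ changes sign once, from negative to positive, so $k\le0$. Therefore
$$
1-|k(y)|=1+k(y)=2\int_y^\infty(-q(\tau))\exp\Big(2\int_y^\tau w\Big)d\tau\ge c\langle y\rangle^{-4}.\qquad\square
$$

In particular, $\varphi\asymp1$ on $[-1,1]$, and
$$
\varphi(\tau)\le Ce^{-(\tau-y)}\varphi(y)\qquad(0\le y\le\tau).\tag{2.3}
$$

Call $u$ *quasi-periodic* if $u(x+T,y)=e^{i\vartheta}u(x,y)$ for some constants $T$ and $\vartheta$. For such $u$, integrals are taken over one period.

**Lemma 2.2.** Let $\alpha,w,k,V$ satisfy (2.1) in $y$. They may also depend on $x$, with $\alpha$ and $k$ locally Lipschitz. Put
$$
P=(P_1,P_2)=\big((\partial_x-i\alpha)u,\ (\partial_y-w)u\big).
$$
If $u\in H^1$ is compactly supported, or quasi-periodic with bounded support in $y$, then
$$
\int|Du|^2-V|u|^2=\int|P|^2+2k\operatorname{Im}(\bar P_1P_2)+(\partial_xk)\operatorname{Im}(\bar uP_2).\tag{2.4}
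$$

*Proof.* By density we may take $u$ smooth. Put $j_n=\operatorname{Im}(\bar uP_n)$. Since $D_1u=P_1+iau$, an integration by parts in $y$ and (2.1) show that the left side equals $\int|P|^2+2aj_1$. Direct differentiation gives
$$
\partial_xj_2-\partial_yj_1=2\operatorname{Im}(\bar P_1P_2)-2wj_1 .
$$
Multiply by $k$, integrate by parts, and use $\partial_yk+2wk=2a$. $\square$

For coefficients independent of $x$, we conclude that
$$
Q(u):=\int|Du|^2-V|u|^2\ge\int(1-|k|)|P|^2\ge0.\tag{2.5}
$$
By approximation, this holds whenever $u,Du\in L^2$.

**Lemma 2.3.** Take $b_1,b_2\in[\lambda_0,b_*]$ and any corresponding minimizers. Write $\Delta g=g_2-g_1$ for any quantity $g$. Then
$$
|\Delta\alpha|+|\Delta\nu|+e^{|y|/2}|\Delta\varphi|+\langle y\rangle^{-4}|\Delta k|\le C|\Delta b| .
$$
Moreover, $\nu\ge c(b-\lambda_0)$.

*Proof.* Let $X=|\Delta b|+|\Delta\alpha|+\|\Delta\rho\|_2$. Integrate
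$$
(\varphi_1\varphi_2\Delta w)'=\varphi_1\varphi_2\,\Delta(a^2-V)
$$
from infinity and use (2.3). This gives $|\Delta w|\le C\langle y\rangle^2X$. We have $k(y)=-2\int_y^\infty a(\tau)\exp(2\int_y^\tau w)\,d\tau$, and $\varphi$ is the normalization of $\exp\int_0^yw$. Using (2.3) again,
$$
|\Delta k|\le C\langle y\rangle^4X,\qquad|\Delta\varphi|\le Ce^{-|y|/2}X .
$$
Since $\rho(0)\le b$, we have $\nu\le C$. The identity $(\Delta\nu)\varphi_1^2=\Delta\rho-\nu_2\Delta(\varphi^2)$ then gives $|\Delta\nu|\le CX$.

It remains to bound $X$. Apply (2.5) for $b_1$ to the quasi-periodic function $\varphi_2e^{i\alpha_2x}$, and then exchange the indices:
$$
\int\varphi_2^2\,\Delta V\ge c|\Delta\alpha|^2,\qquad-\int\varphi_1^2\,\Delta V\ge c|\Delta\alpha|^2 .
$$
Add these inequalities, first with equal weights and then with weights $\nu_2,\nu_1$. As $\Delta V=\Delta b-\Delta\rho$, we get
$$
|\Delta\alpha|^2\le C\|\Delta\rho\|_2X,\qquad\|\Delta\rho\|_2^2\le\Delta b\,\Delta\nu\le C|\Delta b|X .
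$$
Young's inequality now gives $X\le C|\Delta b|$.

Finally, for $b_1=\lambda_0$, the inequality $\int\varphi_1^2\Delta V\le0$ gives $b_2-\lambda_0\le\int\rho_2\varphi_1^2\le C\nu_2$. $\square$

For $b<\lambda_0$, set $f=0$, $\nu=0$ and $V=b$, and take $\alpha,\varphi,w,k$ from $b=\lambda_0$. Then (2.4) holds with "$\ge$", so (2.5) remains valid.

**Proof of Theorem 2.** Uniqueness is Lemma 2.3 with $b_1=b_2$. Pointwise,
$$
\mathfrak e_b(u)=|Du|^2-V|u|^2+\frac b2(|u|^2-f^2)^2-\frac b2f^4.\tag{2.6}
$$
Together with (2.5), this gives $e(b,R)\ge Re^{\rm 1D}(b)$. Cutting off $U_b$ near $x=0$ and $x=R$ gives $e(b,R)\le Re^{\rm 1D}(b)+C$. $\square$

## 3. Reduction to a tube

Assume the hypotheses of Theorem 1 and put
$$
h=\kappa H,\qquad\varepsilon=h^{-1/3},\qquad\delta=\kappa/H,\qquad\mathsf N=\kappa^2\delta=\kappa^3/H .
$$
Note that $\kappa\delta\ge1/\Lambda$.

### Cutoffs and decay

For a magnetic gradient $\nabla_A$, write $m_u=|\nabla_Au|^2+\kappa^2|u|^2$. We often use the following *cutoff bound*. If $0\le\chi\le1$ and $|\nabla\chi|\le C\kappa$, then replacing $u$ by $\chi u$ raises the energy density by at most $Cm_u\mathbf 1_{\{\chi\ne1\}}$.

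**Lemma 3.1 (Agmon estimate).** Let $u$ solve $-\nabla_A^2u=\kappa^2(1-|u|^2)u$ with Dirichlet or Neumann conditions, with $|u|\le1$. Suppose that, on the form domain,
$$
\|\nabla_Av\|_2^2\ge\kappa^2\int(6-C\mathbf 1_Z)|v|^2 .
$$
Then $\int e^{2\Phi}m_u\le C\kappa^2\int_Ze^{2\Phi}$ for every $2\kappa$-Lipschitz function $\Phi$.

*Proof.* By truncation, assume that $\Phi$ is bounded above. Testing the equation with $e^{2\Phi}u$ gives $\|\nabla_A(e^\Phi u)\|_2^2\le5\kappa^2\|e^\Phi u\|_2^2$. The hypothesis then gives $\|e^\Phi u\|_2^2\le C\int_Ze^{2\Phi}$, and the gradient bound follows. $\square$

In the model problem, $\sqrt b$ plays the role of $\kappa$. The standard bounds $\|Dv\|_2^2\ge\pm\int y|v|^2$ and a partition of unity in $y$ give
$$
\|Dv\|_2^2\ge\int(|y|-C)|v|^2\tag{3.1}
$$
for Dirichlet or quasi-periodic $v$.

**Lemma 3.2.** Let $b\ge b_0>0$, and let $u$ minimize $e(b,R)$. With constants depending only on $b_0$,
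$$
\int e^{2\sqrt b(|y|-Cb)_+}m_u\le Cb^2R,\qquad e(b,R)\le Re(b)+Cb^{3/2}.
$$
The function $e$ is concave, with $|e|\le Cb^2$ and $|e'|\le Cb$.

*Proof.* The first bound follows from (3.1) and Lemma 3.1 with $Z=\{|y|\le Cb\}$. It implies $|e|\le Cb^2$. The function $e$ is concave because it is a limit of infima of affine functions. Concavity on $[b/2,2b]$ gives the bound on $e'$.

Now let $u$ minimize $e(b,S)$, extended by zero. For $z\in(-R,S)$, restrict $u$ to $z<x<z+R$ and cut it off within $b^{-1/2}$ of both ends. This gives a competitor for $e(b,R)$. Integrating the cutoff bound in $z$ yields
$$
(S+R)\,e(b,R)\le R\,e(b,S)+Cb^{-1/2}\,b^2S .
$$
Divide by $S$ and let $S\to\infty$. $\square$

### Coordinates

We put the field exactly in the normal form of the Montgomery model [M]. Let $(l,n)$ be positively oriented tubular coordinates along $\tilde\Gamma$, with $n$ increasing in the direction of $\nabla B_0$. With $\gamma(l)=|\nabla B_0|^{1/3}$, set
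$$
s=\int^l\gamma-\tfrac12\gamma'(l)n^2,\qquad\tau=\gamma(l)n .
$$
Then $\nabla s\cdot\nabla\tau=O(n^2)$. The field two-form is $\tau\varpi(s,\tau)\,ds\wedge d\tau$, with $\varpi(s,0)=1$. Define the smooth coordinate $t=\tau+O(\tau^2)$ by
$$
t^2/2=\int_0^\tau\tau'\varpi(s,\tau')\,d\tau' .
$$
The field is now exactly $t\,ds\wedge dt$, and $\nabla s\cdot\nabla t=O(t^2)$.

Fix a thin tube $|t|<t_0$, and let $\Omega'$ be the coordinate image of its intersection with $\Omega$. Sums over the components of $\tilde\Gamma$ are implicit. With $\mathcal D=(\partial_s+iht^2/2,\partial_t)$, the energy in the applied field becomes
$$
\mathcal F(u)=\int_{\Omega'}G\,\mathcal Du\cdot\overline{\mathcal Du}+\kappa^2J\,W(u)\;ds\,dt .
$$
Here $J$ is the area element, and $G$ is $J$ times the Gram matrix of $\nabla s,\nabla t$. They satisfy
$$
G(s,0)=\mathrm{Id},\qquad G_{12}=O(t^2),\qquad J_0(s):=J(s,0)=|\nabla B_0|^{-2/3}.\tag{3.2}
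$$
In particular, angles at points of $\tilde\Gamma$ are preserved.

On closed components, $u$ is quasi-periodic in $s$. If $u$ vanishes near $|t|=t_0$ and has the phase factors prescribed by the circulations of $h\mathbf F$, then $\mathrm E_{\rm gs}\le\mathcal F(u)$.

Put $b(s)=\kappa^2\varepsilon^2J_0(s)=L^{-2/3}$ and $\Psi(s)=\varepsilon^{-1}e(b(s))$. Then
$$
\mathcal M=\int_\Gamma\Psi\,ds,\qquad b\ge c,\qquad\sqrt b/\varepsilon\asymp\kappa,\qquad b\varepsilon\asymp\delta .
$$

We use a weight $\Xi(t)=\exp\big(c\kappa(|t|-C\delta)_+\big)$. Its constants are chosen so that it is dominated by the rescaled weight of Lemma 3.2 and by the weight $e^{2\Phi}$ in the next proof. We have $\Xi\ge c'e^{c'|t|/\delta}$ for some $c'>0$. Fix $C_1$ such that $\Xi\ge\exp(\kappa^{1/3})$ for $|t|\ge C_1r$.

**Proposition 3.3.** There is a function $u$ on $\Omega'$, quasi-periodic on closed components, with $|u|\le1$ and $u=0$ for $|t|\ge2C_1r$, such that
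$$
\mathrm E_{\rm gs}\ge\mathcal F(u)-C\kappa^2\delta^3.\tag{3.3}
$$
For every interval $I$, it satisfies
$$
\int_{\Omega'\cap\{s\in I\}}\Xi\,m_u\le C\mathsf N(|I|+\kappa^{-1}),\qquad m_u=|\mathcal Du|^2+\kappa^2|u|^2.\tag{3.4}
$$

*Proof.* On a disc of radius $\varepsilon$, the potential $h\mathbf F$ differs from a constant-field potential by a gradient plus $O(h^{1/3})$. The IMS localization formula and (F4) therefore give, for $v\in H^1(\Omega)$,
$$
\|(\nabla-ih\mathbf F)v\|_2^2\ge\int_\Omega(ch|B_0|-Ch^{2/3})|v|^2 .
$$
Take $(\psi,\mathbf A)$ from (F3). Since $\|\mathbf a\|_\infty+h^{1/3}\le C\kappa$, Lemma 3.1 applies to $\psi$ with $Z=\{|B_0|\le C\delta\}\cap\Omega$.

Apply it first with $\Phi=\kappa\operatorname{dist}(\cdot,Z)$. Apply it again with $\Phi-\kappa\operatorname{dist}(\cdot,T_I)$, where $T_I$ is the part of the tube over $I$. We obtain
$$
\int_\Omega e^{2\Phi}m_\psi\le C\mathsf N,\qquad\int_{\Omega\cap T_I}e^{2\Phi}m_\psi\le C\mathsf N(|I|+\kappa^{-1}).
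$$
Cut $\psi$ off between $|t|=C_1r$ and $|t|=2C_1r$. This costs at most $C\mathsf Ne^{-\kappa^{1/3}}\le C\kappa^2\delta^3$.

Extend $\mathbf a$ to the plane by an operator bounded on $H^1$ and on $H^2$. In the tube, write $d\mathbf a=\beta\,ds\wedge dt$ and put $\mathfrak a=-\int_0^t\beta\,dt'$. Then $h\mathbf A$ differs from $(-ht^2/2+\mathfrak a)\,ds$ by a closed one-form on the tube. Remove that form by a gauge transformation, on the universal cover for closed components. Let $u$ be the resulting cut-off order parameter.

By the trace theorem, $|\mathfrak a|\le C\|\beta\|_{H^1}\le C\kappa$. Hence $m_u\le Cm_\psi$, which proves (3.4).

Let $K=\|\operatorname{curl}\mathbf a\|_{L^2(\Omega)}$. From $\mathfrak a^2\le|t|\int\beta(s,t')^2dt'$ we get $\int\mathfrak a^2/\Xi\le C\delta^2K^2$. Expanding the kinetic term and using Cauchy–Schwarz,
$$
\begin{aligned}
\mathrm E_{\rm gs}&\ge\mathcal F(u)+K^2-C\int|\mathfrak a||\mathcal Du|-C\kappa^2\delta^3\\
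&\ge\mathcal F(u)+K^2-CK\kappa\delta^{3/2}-C\kappa^2\delta^3 .
\end{aligned}
$$
Minimizing over $K$ gives (3.3). $\square$

## 4. Proof of Theorem 1

Let $\mathcal F_0$ be $\mathcal F$ with $(G,J)$ replaced by $(\mathrm{Id},J_0(s))$. Let $\mathcal F^z$ be the same functional with the constant coefficient $J_0(z)$. By (3.2), if $|u|\le1$ and $\int\Xi m_u\le C\mathsf N$, then
$$
|\mathcal F(u)-\mathcal F_0(u)|\le C\int|t|m_u\le C\mathsf N\delta.\tag{4.1}
$$
Lemma 3.2 gives $|\Psi|+|\Psi'|\le C\mathsf N$. By concavity of $e$, also $\Psi''\le C\mathsf N$ as a distribution. Hence $\Psi''$ is a measure of total variation $O(\mathsf N)$. Set $\ell=\kappa^{-1/3}$.

**Removing the boundary.** Divide $\tilde\Gamma$ into arcs of length comparable to $r$. Keep those that lie in $\Omega$ at distance at least $C_2r$ from $\partial\Omega$, with $C_2$ large. Merge adjacent kept arcs, and open any full closed curve at one point. This produces at most $C(1+\omega(Cr)/r)$ intervals $I$, each with $I\times(-2C_1r,2C_1r)\subset\Omega'$.

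The discarded arcs over which $\Omega'\cap\{|t|\le2C_1r\}$ is nonempty have total length $O(\omega(Cr))$. They contribute $O(\mathsf N\omega(Cr))$ to $\mathcal M$. By (3.4), the same is true of their contribution to $\mathcal F(u)$. It therefore suffices to prove both bounds over each interval $I$ with error $O(\mathsf Nr)$.

**Lower bound.** Restrict the function of Proposition 3.3 to $I\times\mathbb R$ and cut it off within $\kappa^{-1}$ of the ends of $I$. By (3.4), this costs $O(\mathsf N/\kappa)$. Let $v$ be the extension by zero, and put $I_z=(z-\ell/2,z+\ell/2)$. The mean of $J_0$ over $I_s$ is $J_0(s)+O(\ell^2)$, so
$$
\mathcal F_0(v)\ge\frac1\ell\int\mathcal F^z(v;I_z\times\mathbb R)\,dz-C\mathsf N\ell^2 .
$$
For each $z$, cut $v$ off within $\kappa^{-1}$ of the ends of $I_z$, and apply (F1) on $I_z\cap I$. The averaged cutoff cost is at most $C(\kappa\ell)^{-1}\int m_v$. Thus
$$
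\mathcal F_0(v)\ge\int\frac{|I_z\cap I|}\ell\,\Psi(z)\,dz-C\mathsf N\Big(\ell^2+\frac1{\kappa\ell}\Big).
$$
The function $|I_z\cap I|/\ell-\mathbf 1_I(z)$ is a sum of two bounded functions. Each is odd about an endpoint of $I$ and supported within $\ell/2$ of it. Since $|\Psi'|\le C\mathsf N$, the last integral equals $\int_I\Psi+O(\mathsf N\ell^2)$.

We have $\ell^2=(\kappa\ell)^{-1}=\kappa^{-2/3}\le r$. With (3.3) and (4.1), the lower bound follows.

**Upper bound.** Divide $I$ into $O(1/\ell)$ intervals $I^j$ of length at most $\ell$, with midpoints $z_j$. Let $v_j$ be a Dirichlet minimizer of $\mathcal F^{z_j}$ on $I^j\times\mathbb R$. The reflected function $\overline{v_j(2z_j-s,t)}$ is also a minimizer. We may therefore assume that
$$
J_0'(z_j)\int(s-z_j)W(v_j)\le0 .
$$
Taylor's formula and Lemma 3.2 then give
$$
\mathcal F_0(v_j)\le|I^j|\Psi(z_j)+C\mathsf N(\kappa^{-1}+\ell^2|I^j|),\qquad\int\Xi m_{v_j}\le C\mathsf N|I^j| .
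$$
The midpoint rule for $\int_{I^j}\Psi$ has error at most $\ell^2|\Psi''|(I^j)$. Summing over $j$,
$$
\mathcal F_0\Big(\sum_jv_j\Big)\le\int_I\Psi+C\mathsf N\kappa^{-2/3}.
$$
Cut off between $|t|=C_1r$ and $|t|=2C_1r$, and use (4.1). The resulting function vanishes at the ends of $I$, so it is admissible for any circulation. $\square$

## 5. Proof of Theorem 3

Now $\varepsilon\asymp\delta\asymp\kappa^{-1}$. Since $b_*^{-3/2}=2/\sqrt{27}$, we can choose $\tilde\Gamma$ so that $b(s)\le b_*$ for large $\kappa$. By Theorem 2, the first term in Theorem 3 is $\mathcal M$.

Rescale by $(s,t)=\varepsilon(x,y)$. Let $\Omega_\varepsilon$ be the image of $\Omega'$, and now write $m_u=|Du|^2+|u|^2$. The objects of Section 2 are evaluated at $b=b(\varepsilon x)$. We consider functions satisfying
$$
|u|\le1,\qquad\int e^{c|y|}m_u\le C/\varepsilon.\tag{5.1}
$$
For these, (3.2) gives
$$
\mathcal F(u)=\int_{\Omega_\varepsilon}\mathfrak e_b(u)+\varepsilon\mathcal P(u)+O(\varepsilon),\tag{5.2}
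$$
where
$$
\mathcal P(u)=\int y\big(g_1|D_1u|^2+g_2|D_2u|^2+g_3W(u)\big)
$$
and the $g_j$ are bounded functions of $x$ alone.

Near an endpoint $p$ of $\Gamma$, put the origin at $p$. If necessary, apply the symmetry $u\mapsto\overline{u(-x,y)}$, which fixes $U_b$. The domain is then $\{d_\varepsilon>0\}$, where
$$
d_\varepsilon=x-\varepsilon^{-1}\gamma_p(\varepsilon y),\qquad\gamma_p(t)=t\cot\theta_p+O(t^2).
$$
If $g(s,y)$ is even in $y$ and $|g|+|\partial_sg|\le Ce^{-c|y|}$, then
$$
\int_{\Omega_\varepsilon}g(\varepsilon x,y)\,dx\,dy=\varepsilon^{-1}\int_\Gamma\int_{\mathbb R}g\,dy\,ds+O(\varepsilon).\tag{5.3}
$$
Indeed, the order-one correction at $p$ is $-\cot\theta_p\int yg(0,y)\,dy=0$.

### 5.1. Upper bound

Let $\mu=\nu/b=\|f\|_2^2$, and define
$$
\tilde f=\frac\mu{\sqrt{\mu+\varepsilon}}\,\varphi,\qquad u^0=\tilde f\exp\Big(i\int_0^x\alpha\,dx'+i\xi x\Big).
$$
On arcs take $\xi=0$. On closed components choose $\xi=O(\varepsilon)$ to obtain the required phase factor. Cutting off near $|t|=t_0$ has an exponentially small cost.

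We have $\big|\|\tilde f\|_2^2-\mu\big|\le\varepsilon$. Since $f$ minimizes the one-dimensional energy among multiples of $\varphi$, and $\int a\varphi^2=0$,
$$
\int_{\mathbb R}(\partial_y\tilde f)^2+(a+\xi)^2\tilde f^2+bW(\tilde f)\,dy=e(b)+O(\varepsilon^2).
$$
By Lemmas 2.1 and 2.3, including the bound on $\Delta w$ in the proof of the latter, (5.3) applies to this integrand. Lemma 2.3 also gives
$$
|\partial_x\tilde f|^2\le C\varepsilon^2e^{-|y|}\Big(1+b'(s)\,\partial_s\log\big((b(s)-\lambda_0)_++\varepsilon\big)\Big).
$$
An integration by parts in $s$ shows that $\int|\partial_x\tilde f|^2\le C\varepsilon|\log\varepsilon|$.

The integrand of $\mathcal P(u^0)$ is odd in $y$, so only the slanted ends contribute and $\mathcal P(u^0)=O(1)$. Thus
$$
\mathrm E_{\rm gs}\le\mathcal F(u^0)\le\mathcal M+C\varepsilon|\log\varepsilon|.\tag{5.4}
$$

Near each $p$, up to a constant phase, $u^0\to U_{b_p}$ in $W^{1,\infty}_{\rm loc}$. Add to $u^0$ a fixed $\phi_p\in C_c^\infty(\mathbb R^2)$, multiplied by that phase. The change in energy converges to the integral defining $\mathcal C(b_p,\theta_p)$. Hence
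$$
\limsup(\mathrm E_{\rm gs}-\mathcal M)\le\sum_p\mathcal C(b_p,\theta_p).\tag{5.5}
$$

### 5.2. A lower bound away from the endpoints

**Lemma 5.1.** Let $v$ satisfy (5.1). Suppose that $v$ is compactly supported on arcs, and quasi-periodic with bounded support in $y$ on closed components. Then $Q(v)+\varepsilon\mathcal P(v)\ge-C\varepsilon$.

*Proof.* Split $v=v_e+v_o$ into its even and odd parts in $y$. Both satisfy (5.1), and $Q(v)=Q(v_e)+Q(v_o)$.

By Lemma 2.3, $|\partial_xk|\le C\varepsilon\langle y\rangle^4$. For either part $v_\#$, (2.4) and Lemma 2.1 give
$$
Q(v_\#)\ge\frac12\int(1-|k|)|P|^2-C\varepsilon^2\int\langle y\rangle^{12}|v_\#|^2\ge\frac12\int(1-|k|)|P|^2-C\varepsilon .
$$
In particular, $Q(v_e)\ge-C\varepsilon$.

The odd part vanishes at $y=0$, so $v_o=\varphi\int_0^yP_2/\varphi$. For fixed $Y$, it follows that
$$
\int_{|y|\le Y}|v_o|^2\le C_Y\big(Q(v_o)+C\varepsilon\big).
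$$
For $Y$ large, (3.1) gives $Q(v_o)\ge\frac12\int m_{v_o}-C\int_{|y|\le Y}|v_o|^2$. With $X^2=\int m_{v_o}$, these two inequalities yield $Q(v_o)\ge cX^2-C\varepsilon$.

By parity, $\mathcal P(v_e)=0$. Cauchy–Schwarz and (5.1) then give $|\mathcal P(v)|\le C\varepsilon^{-1/2}X$. Therefore
$$
Q(v)+\varepsilon\mathcal P(v)\ge cX^2-C\varepsilon^{1/2}X-C\varepsilon\ge-C\varepsilon.\qquad\square
$$

### 5.3. The half-plane

Fix smooth $\chi,\zeta\ge0$ with $\chi^2+\zeta^2=1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

**Lemma 5.2.** Fix $b\le b_*$ and $\theta$. Put $d=x-y\cot\theta$, $\chi_R=\chi(d/R)$ and $\zeta_R=\zeta(d/R)$. Let $u$ be defined on $\Pi_\theta$, with
$$
|u|\le1,\qquad\sup_{n\ge0}\int_{n<d<n+1}e^{c|y|}m_u<\infty.\tag{5.6}
$$
Set $S(u)=\int\frac b2(|u|^2-f^2)^2$. Then, with integrals over $\Pi_\theta$,
$$
\liminf_{R\to\infty}Q(\chi_Ru)+S(u)\ge\mathcal C(b,\theta).
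$$

*Proof.* Let $R\ge2$. Apply the IMS formula with the partition $\chi_1,\zeta_1$, and apply (2.5) to $\zeta_1\chi_Ru$. This gives
$$
Q(\chi_Ru)\ge\int_{2<d<R}(1-|k|)|P|^2-C .
$$
We may therefore assume that $S(u)$ and $\int_{d>2}(1-|k|)|P|^2$ are finite.

*Step 1: $u$ approaches the one-dimensional state.* Write $u=\varphi e^{i\alpha x}v$, so that $|P|=\varphi|\nabla v|$. By Poincaré's inequality, there are bounded constants $c_n$ such that the $H^1$ norm of $v-c_n$ on $\{|d-n|<1,\ |y|<Y\}$ tends to zero, for every $Y$. Since $S(u)<\infty$, we have $|c_n|\to\|f\|_2$. The tails in $y$ are controlled by (5.6). Hence there are phases $\vartheta_n$ with
$$
\int_{|d-n|<1}m_{u-e^{i\vartheta_n}U_b}\to0 .
$$
Take $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le1$ and $\eta=1$ near $0$. Put
$$
u_n=u+\eta(d-n)(e^{i\vartheta_n}U_b-u).
$$
For $R>n+1$, replacing $u$ by $u_n$ changes $Q(\chi_Ru)+S(u)$ by an amount that is independent of $R$ and tends to zero as $n\to\infty$.

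*Step 2: the region $d>n$ contributes a nonnegative amount.* The transformation
$$
g(x,y)\mapsto e^{2i(\vartheta_n+\alpha n)}\,\overline{g(2n-x,-y)}
$$
preserves $Q$, exchanges the two sides of the line $d=n$, and fixes $e^{i\vartheta_n}U_b$. It therefore extends the restriction of $\chi_Ru_n$ to $\{d>n\}$ to a function in the form domain on $\mathbb R^2$. By (2.5), the part of $Q(\chi_Ru_n)$ over $d>n$ is nonnegative. So is the corresponding part of $S(u_n)$.

*Step 3: the region $0<d<n$.* By (2.6) and (F2), this region contributes
$$
\int_{0<d<n}\big(\mathfrak e_b(u_n)-\mathfrak e_b(U_b)\big).
$$
Let $\phi=e^{-i\vartheta_n}u_n-U_b$ for $d<n$, extended by zero. It is a limit, in the magnetic $H^1(\Pi_\theta)$ norm, of functions in $C_c^\infty(\{d<n\})$. The last integral is therefore at least $\mathcal C(b,\theta)$.

Let $R\to\infty$ and then $n\to\infty$. $\square$

### 5.4. Conclusion

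Take $u$ from Proposition 3.3. By (3.4), it satisfies (5.1). Near each endpoint it also satisfies
$$
\int_{n<d_\varepsilon<n+1}e^{c|y|}m_u\le C,\tag{5.7}
$$
after decreasing $c$. To see this, note that the part of the slab with $j\le|y|\le j+1$ lies over a bounded number of unit intervals in $x$, and sum over $j$.

Combining (3.3), (5.2), (2.6) and (5.3),
$$
\mathrm E_{\rm gs}-\mathcal M\ge Q(u)+\varepsilon\mathcal P(u)+S(u)-C\varepsilon.\tag{5.8}
$$
If $\Gamma\cap\partial\Omega=\emptyset$, Lemma 5.1 gives $\mathrm E_{\rm gs}\ge\mathcal M-C\varepsilon$. With (5.4), this proves the last assertion of the theorem.

In general, fix $R\ge1$. Near $p$, put $\chi_{R,p}=\chi(d_\varepsilon/R)$. Let $v=\zeta(d_\varepsilon/R)u$ near each endpoint, and $v=u$ elsewhere. The IMS formula and (5.7) give
$$
Q(u)\ge Q(v)+\sum_pQ(\chi_{R,p}u)-\frac CR,\qquad|\mathcal P(u)-\mathcal P(v)|\le CR .
$$
Lemma 5.1 applies to $v$ extended by zero. So (5.8) becomes
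$$
\mathrm E_{\rm gs}-\mathcal M\ge\sum_pQ(\chi_{R,p}u)+S(u)-\frac CR-CR\varepsilon.\tag{5.9}
$$
For $R=1$, the right side is bounded below. Since every contact energy is nonpositive, (5.5) shows that each $\mathcal C(b_p,\theta_p)$ is finite.

Choose a sequence realizing $\liminf(\mathrm E_{\rm gs}-\mathcal M)$. By (5.7), along a subsequence, $u$ converges near each $p$ to a function $u_p$ satisfying (5.6). The convergence is weak in $H^1_{\rm loc}(\Pi_{\theta_p})$ and holds almost everywhere.

The kinetic part of $Q(\chi_{R,p}u)$ is lower semicontinuous. Its potential part converges, by $|u|\le1$ and (5.7). Fatou's lemma applies to $S(u)$ on disjoint neighbourhoods of the endpoints. Thus (5.9) gives, for every $R$,
$$
\liminf(\mathrm E_{\rm gs}-\mathcal M)\ge\sum_p\big(Q(\chi_Ru_p)+S(u_p)\big)-\frac CR ,
$$
where the term for $p$ has the constant parameters $(b_p,\theta_p)$. Let $R\to\infty$ and use Lemma 5.2. The resulting lower bound matches (5.5).

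Finally, let $b>\lambda_0$. The function $U_b$ solves the Euler–Lagrange equation in the plane. The first variation at $\phi=0$ of the integral defining $\mathcal C(b,\theta)$ is therefore
$$
2\operatorname{Re}\int_{\partial\Pi_\theta}\bar\phi\,\big(-ia f\sin\theta+f'\cos\theta\big)e^{i\alpha x}.
$$
This is not identically zero, because $\sin\theta>0$ and $af\not\equiv0$. Hence $\mathcal C(b,\theta)<0$. $\square$

## References

[AH] Y. Almog, B. Helffer, *The distribution of surface superconductivity along the boundary: on a conjecture of X. B. Pan*, SIAM J. Math. Anal. 38 (2007).

[CG] M. Correggi, E. L. Giacomelli, *Effects of corners in surface superconductivity*, arXiv:1908.10112.

[CR] M. Correggi, N. Rougerie, *On the Ginzburg–Landau functional in the surface superconductivity regime*, Comm. Math. Phys. 332 (2014); arXiv:1309.2268.

[FH] S. Fournais, B. Helffer, *Spectral Methods in Surface Superconductivity*, Birkhäuser, 2010.

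[HK1] B. Helffer, A. Kachmar, *The Ginzburg–Landau functional with vanishing magnetic field*, Arch. Ration. Mech. Anal. 218 (2015); arXiv:1407.0783.

[HK2] B. Helffer, A. Kachmar, *From constant to non-degenerately vanishing magnetic fields in superconductivity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017), 423–438; arXiv:1503.08529.

[KN] A. Kachmar, M. Nasrallah, *On the Ginzburg–Landau energy with a magnetic field vanishing along a curve*, Asymptot. Anal. 103 (2017); arXiv:1701.03697.

[M] R. Montgomery, *Hearing the zero locus of a magnetic field*, Comm. Math. Phys. 168 (1995).

Theorem numbers refer to the arXiv versions.
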